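\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\iqc}{\mathsf{IQC}}
\newcommand{\mipc}{\mathsf{MIPC}}
\newcommand{\sfour}{\mathsf{S4}}
\newcommand{\ms}{\mathsf{MS4}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\mgrz}{\mathsf{MGrz}}
\newcommand{\QGrz}{\mathsf{QGrz}}
\newcommand{\LKur}{\mathsf{LKur}}
\newcommand{\SMcK}{\mathsf{SMcK}}
\newcommand{\kur}{\mathsf{kur}}
\newcommand{\lkur}{\mathsf{lkur}}
\newcommand{\smck}{\mathsf{smck}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Lae}{\mathcal{L}_{\forall\exists}}
\newcommand{\bbox}{\blacksquare}
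\DeclareMathOperator{\qmax}{qmax}

\begin{document}

\title[Failure of Esakia's theorem: a short proof]{A short proof of the failure of Esakia's theorem in the monadic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili and Carai showed that the monadic intuitionistic calculus has no greatest modal companion. We give a short proof that needs neither the finite model property nor duality theory. The G\"odel translation of Kuroda's formula splits into two halves, and each half is validated by a suitable choice of equivalence relation on one and the same quasi-ordered set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The G\"odel translation \cite{God33} turns intuitionistic formulas into modal ones. A normal extension of $\sfour$ is a modal companion of the intuitionistic propositional calculus $\ipc$ if the translations it proves are exactly those of the theorems of $\ipc$. The least companion is $\sfour$ itself \cite{MT48}, and by Esakia's theorem \cite{Esa79} the greatest is the Grzegorczyk logic $\Grz$.

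The same questions arise for formulas with one individual variable. Here the role of $\ipc$ is played by the monadic intuitionistic calculus $\mipc$, which axiomatizes the one-variable fragment of the intuitionistic predicate calculus $\iqc$ \cite{Bul66}. Its companions include the monadic versions $\ms$ and $\mgrz$ of $\sfour$ and $\Grz$ \cite{FS77,Esa88}. Bezhanishvili and Carai \cite[Thm.~5.10]{BC24} proved that no companion of $\mipc$ is greatest, and they later recovered Esakia's theorem in the presence of Casari's axiom \cite{BC25}.

The proof in \cite{BC24}, which is the only one we know of, exhibits two companions whose join proves the translation of the Kuroda formula $\forall\neg\neg p\to\neg\neg\forall p$. One is $\mgrz$, and the other is the local Kuroda logic $\LKur$. That they are companions is derived from the finite model property of $\mipc$. Their join is computed through the descriptive frames of $\mgrz$, of $\LKur$, and of a third, global Kuroda logic. This relies on the skeleton of a descriptive frame and on the dual description of Kuroda's formula in \cite{Bez00}.

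We give a proof that uses none of these tools. We replace $\mgrz$ by the logic of a single instance of the McKinsey formula, so that our two companions are axiomatized over $\ms$ by
\[
\Box\forall\Diamond\Box p\to\Diamond\forall p
\qquad\text{and}\qquad
\Box\Diamond\forall p\to\Diamond\Box\forall p.
\]
Chaining these implications gives the translation of Kuroda's formula in a few lines (Proposition~\ref{prop:join}). One construction, applied to the canonical frame of $\ms$, shows that both logics are companions (Lemma~\ref{lem:two}). The use of Kuroda's formula, the first of the two axioms, and the idea of duplicating the top layer of a frame all come from \cite{BC24}. It is also observed there, by a semantic argument, that the local and global Kuroda logics agree over the McKinsey axiom \cite[Rem.~6.4]{BC24}.

The semantic reason behind our proof is the following. An $\ms$-frame carries a quasi-order $R$ and an equivalence relation $E$, but translated formulas depend on $E$ only through the composite $E\circ R$. We are therefore free to change $E$ as long as this composite stays the same. Once the top layer is duplicated, a fine choice of $E$ validates the first axiom and a coarse choice validates the second.

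\section{Preliminaries}

Formulas of the language $\Lae$ are built from propositional letters using $\bot,\wedge,\vee,\to$ and the unary operators $\forall,\exists$. We write $\neg\varphi$ for $\varphi\to\bot$.

\begin{definition}
The calculus $\mipc$ has modus ponens, substitution, and $\varphi/\forall\varphi$ as its rules. Its axioms are the theorems of $\ipc$ and
\begin{gather*}
\forall(p\wedge q)\leftrightarrow(\forall p\wedge\forall q),\qquad \forall p\to p,\qquad \forall p\to\forall\forall p,\\
\exists(p\vee q)\leftrightarrow(\exists p\vee\exists q),\qquad p\to\exists p,\qquad \exists\exists p\to\exists p,\\
(\exists p\wedge\exists q)\to\exists(\exists p\wedge q),\qquad \exists\forall p\to\forall p,\qquad \exists p\to\forall\exists p.
\end{gather*}
\end{definition}

On the classical side there are two boxes, $\Box$ and $\forall$, with duals $\Diamond$ and $\exists$. We abbreviate $\Box\forall$ by $\bbox$.

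\begin{definition}
The logic $\ms$ is the least normal bimodal logic with the $\sfour$-axioms for $\Box$, the $\mathsf{S5}$-axioms for $\forall$, and $\Box\forall p\to\forall\Box p$. An \emph{extension of $\ms$} is a normal bimodal logic containing it.
\end{definition}

The \emph{G\"odel translation} $(-)^t$ commutes with $\bot,\wedge,\vee,\exists$, and its other clauses are
\[
p^t=\Box p,\qquad (\varphi\to\psi)^t=\Box(\varphi^t\to\psi^t),\qquad (\forall\varphi)^t=\bbox\varphi^t.
\]

\begin{definition}
An extension $\M$ of $\ms$ is a \emph{modal companion} of $\mipc$ if, for all $\varphi\in\Lae$, we have $\mipc\vdash\varphi$ iff $\M\vdash\varphi^t$.
\end{definition}

\begin{theorem}[{\cite{FS77}}]\label{thm:FS}
$\ms$ is a modal companion of $\mipc$.
\end{theorem}

Only the routine half of this theorem is essential for the main result (see Remark~\ref{rem:FS}).

\begin{definition}
An \emph{$\ms$-frame} is a triple $\G=(Y,R,E)$, where $R$ is a quasi-order on $Y$, $E$ is an equivalence relation on $Y$, and
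\begin{equation}\label{eq:comm}
xEy \text{ and } yRz \ \Longrightarrow\ xRu \text{ and } uEz \text{ for some } u\in Y.
\end{equation}
\end{definition}

A valuation assigns arbitrary subsets of $Y$ to the letters, and $\Box$ and $\forall$ are interpreted by $R$ and $E$, respectively. The formulas valid in an $\ms$-frame form an extension of $\ms$.

\begin{convention}
We write $Q$ for the composite $E\circ R$, so $xQy$ means that $xRu$ and $uEy$ for some $u$. This is the relation that interprets $\bbox$. It contains $R$ and $E$, and it is transitive by \eqref{eq:comm}. We write $xE_Qy$ if $xQy$ and $yQx$. Thus, $E_Q$ is an equivalence relation and $E\subseteq E_Q\subseteq Q$.
\end{convention}

A point $z$ is \emph{quasi-maximal} if $zRy$ implies $yRz$, and $\qmax Y$ is the set of such points. We say that $\G$ has \emph{enough quasi-maximal points} if for each $x\in Y$ there is $z\in\qmax Y$ with $xRz$. The next lemma is standard. Its second part is a case of the Fine--Esakia principle (see \cite[Sec.~3.2]{Esa19}).

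\begin{lemma}\label{lem:canonical}
The canonical frame of $\ms$ is an $\ms$-frame that refutes every non-theorem of $\ms$. It has enough quasi-maximal points.
\end{lemma}

\begin{proof}
The canonical model of a normal logic refutes all its non-theorems, and its frame validates every Sahlqvist axiom of the logic \cite[Thms.~4.22 and~4.42]{BRV01}. The axioms of $\ms$ are Sahlqvist formulas, and they express that a frame is an $\ms$-frame. This gives the first statement.

The points of the canonical frame are the maximal consistent sets, and $xRy$ iff $\Box\psi\in x$ implies $\psi\in y$ for all $\psi$. Given a nonempty $R$-chain $C$, let
\[
\Gamma=\{\psi:\Box\psi\in y\text{ for some }y\in C\}.
\]
By $\Box\psi\to\Box\Box\psi$ and $\Box\psi\to\psi$, each finite subset of $\Gamma$ is contained in a member of $C$. Hence, $\Gamma$ extends to a maximal consistent set, which is an upper bound of $C$. By Zorn's lemma, there is a quasi-maximal point above each point.
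\end{proof}

\section{Two halves of the Kuroda formula}

\begin{definition}
The \emph{Kuroda formula} is $\kur=\forall\neg\neg p\to\neg\neg\forall p$. Set
\[
\lkur=\bbox\Diamond\Box p\to\Diamond\forall p
\qquad\text{and}\qquad
\smck=\Box\Diamond\forall p\to\Diamond\bbox p.
\]
The \emph{local Kuroda logic} of \cite{BC24} is $\LKur=\ms+\lkur$. We call $\SMcK=\ms+\smck$ the \emph{sentential McKinsey logic}.
\end{definition}

The name reflects that $\smck$ is the McKinsey formula $\Box\Diamond q\to\Diamond\Box q$ with the sentence $\forall p$ in place of $q$.

\begin{proposition}\label{prop:join}
No modal companion of $\mipc$ contains both $\lkur$ and $\smck$.
\end{proposition}

\begin{proof}
Since $(\neg\neg\varphi)^t$ is equivalent to $\Box\Diamond\varphi^t$, the formula $\kur^t$ is equivalent in $\ms$ to
\[
\Box(\chi\to\Box\Diamond\bbox\Box p),\qquad\text{where }\chi=\bbox\Box\Diamond\Box p.
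\]
Let $\M$ be an extension of $\ms$ containing $\lkur$ and $\smck$. As $\chi$ begins with $\Box$, from $\M\vdash\chi\to\psi$ we may infer $\M\vdash\chi\to\Box\psi$. So $\M$ proves, in turn,
\begin{align*}
&\chi\to\bbox\Diamond\Box\Box p &&\text{by the $\sfour$-axioms,}\\
&\chi\to\Box\Diamond\forall\Box p &&\text{by $\lkur$ with $\Box p$ for $p$, and the above rule,}\\
&\chi\to\Box\Diamond\bbox\Box p &&\text{by $\smck$ with $\Box p$ for $p$, and the above rule.}
\end{align*}
By necessitation, $\M\vdash\kur^t$.

On the other hand, consider the $\ms$-frame on the chain $a<b$ in which $E$ is the total relation, and make $p$ true only at $b$. Then $\chi$ holds at both points and $\bbox\Box p$ at neither. Therefore, $\ms\nvdash\kur^t$, and so $\mipc\nvdash\kur$ by Theorem~\ref{thm:FS}. Thus, $\M$ is not a modal companion of $\mipc$.
\end{proof}

\section{Failure of Esakia's theorem for \texorpdfstring{$\mipc$}{MIPC}}

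It remains to see that each of $\lkur$ and $\smck$ can be added to $\ms$ without proving new translations. We first record that translated formulas depend only on $R$ and $Q$. This observation also underlies the skeleton construction (see \cite[Prop.~4.11]{BC23}).

\begin{lemma}\label{lem:pullback}
Let $\G=(Y,R,E)$ be an $\ms$-frame and $f\colon Y'\to Y$ an onto map. Define
\[
aR'b\iff f(a)Rf(b)\qquad\text{and}\qquad aQ'b\iff f(a)Qf(b).
\]
If $E'$ is an equivalence relation on $Y'$ with $E'\circ R'=Q'$, then $(Y',R',E')$ is an $\ms$-frame, and it refutes every translation $\varphi^t$ that $\G$ refutes.
\end{lemma}

\begin{proof}
Both $R'$ and $Q'$ are quasi-orders, and $R',E'\subseteq E'\circ R'=Q'$. So $aE'b$ and $bR'c$ imply $aQ'c$, which is condition \eqref{eq:comm} for $(Y',R',E')$.

In any $\ms$-frame, if $U$ is an $R$-upset, then $E[U]=E[R[U]]=Q[U]$, and this is again an $R$-upset. By induction, every translation defines an $R$-upset, and therefore
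\begin{align*}
x\vDash(\exists\varphi)^t&\iff y\vDash\varphi^t\text{ for some $y$ with }yQx,\\
x\vDash(\forall\varphi)^t&\iff y\vDash\varphi^t\text{ for all $y$ with }xQy.
\end{align*}
The truth conditions for the other translated formulas involve no relation besides $R$. Given a valuation $v$ on $\G$, put $v'(p)=f^{-1}[v(p)]$. Since $f$ is onto and preserves and reflects both $R$ and $Q$, induction on $\varphi$ shows that $a\vDash_{v'}\varphi^t$ iff $f(a)\vDash_v\varphi^t$. The lemma follows.
\end{proof}

We now duplicate the top layer, as is done for finite frames in \cite[Lem.~5.1]{BC24}, and equip the result with two equivalence relations.

\begin{lemma}\label{lem:two}
Let $\G=(Y,R,E)$ be an $\ms$-frame with enough quasi-maximal points. There are $\ms$-frames $\G_1\vDash\lkur$ and $\G_2\vDash\smck$, each of which refutes every translation that $\G$ refutes.
\end{lemma}

\begin{proof}
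Let $Z=\qmax Y$ and
\[
Y'=(Y\times\{0\})\cup(Z\times\{1\}).
\]
Let $f\colon Y'\to Y$ be the first projection, and define $R'$ and $Q'$ as in Lemma~\ref{lem:pullback}. Put $\G_k=(Y',R',E_k)$ for $k=1,2$, where
\begin{align*}
(x,i)\,E_1\,(y,j)&\iff xE_Qy\text{ and }i=j,\\
(x,i)\,E_2\,(y,j)&\iff xE_Qy.
\end{align*}

\smallskip\noindent\emph{Lemma~\ref{lem:pullback} applies to both frames.}
We have $E_1\circ R'\subseteq E_2\circ R'\subseteq Q'$, so it suffices to show that $Q'\subseteq E_1\circ R'$. Let $(x,i)\,Q'\,(y,j)$, and pick $u$ with $xRuEy$. If $j=0$, then $(x,i)\,R'\,(u,0)\,E_1\,(y,0)$. If $j=1$, then $y\in Z$, and we pick $z\in Z$ with $uRz$. Applying \eqref{eq:comm} to $yEuRz$ gives $w$ with $yRwEz$, so $yQz$. As $y\in Z$, we have $zEwRy$, so also $zQy$. Hence, $(x,i)\,R'\,(z,1)\,E_1\,(y,1)$.

\smallskip
For the remaining two steps, note that the points of $Z\times\{1\}$ are quasi-maximal for $R'$, and that every $a\in Y'$ has an $R'$-successor among them. Fix a valuation, a point $a$, and such a successor $b$.

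\smallskip\noindent\emph{$\G_1$ validates $\lkur$.}
Suppose that $a\vDash\bbox\Diamond\Box p$, and let $bE_1c$. Then $c\vDash\Diamond\Box p$. Since $c\in Z\times\{1\}$, it is quasi-maximal, and so $c\vDash p$. Thus, $b\vDash\forall p$ and $a\vDash\Diamond\forall p$.

\smallskip\noindent\emph{$\G_2$ validates $\smck$.}
Suppose that $a\vDash\Box\Diamond\forall p$. Then $\forall p$ holds at some point of $R'[b]$. Since $b$ is quasi-maximal, any two points of $R'[b]$ are $R'$-related in both directions, and hence are $E_2$-equivalent. So $\forall p$ holds throughout $R'[b]$. Thus, $b\vDash\bbox p$ and $a\vDash\Diamond\bbox p$.
\end{proof}

\begin{theorem}\label{thm:companions}
$\LKur$ and $\SMcK$ are modal companions of $\mipc$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:FS}, it suffices to show that if $\ms\nvdash\varphi^t$, then neither logic proves $\varphi^t$. By Lemma~\ref{lem:canonical}, the canonical frame of $\ms$ refutes $\varphi^t$ and has enough quasi-maximal points. Lemma~\ref{lem:two} then provides a frame for $\LKur$ and a frame for $\SMcK$ that refute $\varphi^t$.
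\end{proof}

\begin{theorem}[{\cite[Thm.~5.10]{BC24}}]\label{thm:main}
$\mipc$ has no greatest modal companion.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:companions}, a greatest modal companion would contain both $\lkur$ and $\smck$. Proposition~\ref{prop:join} rules this out.
\end{proof}

\begin{remark}\label{rem:FS}
No appeal to the finite model property is concealed in our use of Theorem~\ref{thm:FS}. That $\mipc\vdash\varphi$ implies $\ms\vdash\varphi^t$ is a routine induction on derivations. The converse comes for free in the proof of Theorem~\ref{thm:main}, where we assume that a greatest companion $\M$ exists: if $\ms\vdash\varphi^t$, then $\M\vdash\varphi^t$, and so $\mipc\vdash\varphi$.
\end{remark}

\section{Conclusions}

The failure of Esakia's theorem for $\mipc$ comes down to the fact that $R$ and $E\circ R$ do not determine $E$. The frames $\G_1$ and $\G_2$ differ only in their equivalence relations, and no translated formula tells them apart. Yet the axioms they validate cannot be adopted together.

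We end with an observation that is independent of the proof above and explains why that proof is confined to one variable. Whether the predicate Grzegorczyk logic $\QGrz$ is a modal companion of $\iqc$ is left open in \cite[Rem.~6.6]{BC24}, where a gap in an earlier affirmative claim of Pankratyev is discussed. With two variables, the McKinsey formula already proves new translations, so the answer is negative. We are not aware of this having been noted before. The predicate translation is defined as in Section~2, with $(\forall x\varphi)^t=\Box\forall x\varphi^t$ and $(\exists x\varphi)^t=\exists x\varphi^t$.

\begin{proposition}
No extension of predicate $\sfour$ that proves $\Box\Diamond B\to\Diamond\Box B$ for all sentences $B$ is a modal companion of $\iqc$. In particular, $\QGrz$ is not.
\end{proposition}

\begin{proof}
Consider
\[
\theta=\forall x\forall y\,(P(x)\vee S(y))\to\neg\neg(\forall xP(x)\vee\forall yS(y)),
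\]
and let $A=\forall x\Box P(x)$ and $B=\forall y\Box S(y)$. In predicate $\sfour$, the translation of the antecedent of $\theta$ implies $\Box(A\vee B)$, and that of the consequent is equivalent to $\Box\Diamond(\Box A\vee\Box B)$. Now $\Box(A\vee B)$ and $\neg\Diamond\Box A$ together imply $\Box\Diamond B$, which gives $\Diamond\Box B$ by assumption. Thus, $\Box(A\vee B)$ implies $\Diamond(\Box A\vee\Box B)$, and hence also $\Box\Diamond(\Box A\vee\Box B)$. So $\theta^t$ is provable.

To refute $\theta$ in $\iqc$, take the Kripke model on $(\omega,\le)$ with domain $\{0,\dots,n\}$ at $n$. Let $n$ force $P(d)$ iff $d<n$ or $d$ is odd, and force $S(d)$ iff $d<n$ or $d$ is even. At odd worlds all individuals satisfy $P$, and at even worlds all satisfy $S$, so the antecedent of $\theta$ is forced everywhere. But $P(n)$ fails at each even $n$, and $S(n)$ fails at each odd $n$. Therefore, no world forces $\forall xP(x)\vee\forall yS(y)$, and the consequent fails.

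The last statement holds because $\Grz$ proves the McKinsey formula.
\end{proof}

This does not decide whether $\iqc$ has a greatest modal companion.

\end{document}
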